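\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\stab}{{\rm stab}\,}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\inn}{{\rm int}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent {\bf Proof.}}{\hfill $\Box$\vspace{0.3cm}}
\newenvironment{explrm}{\begin{expl} \rm}{\end{expl}}
\newenvironment{remrm}{\begin{rem} \rm}{\end{rem}}

\begin{document}

\title[Digitalizing finite group actions without differentiability]
{Digitalizing finite group actions \\ without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
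Feichtner and Kozlov showed that an effective differentiable action of a
finite group on a manifold has a {\em digitalization\/}, a modification whose
stabilizers are elementary abelian $2$-groups. We determine how much of this
survives without differentiability. Every locally linear action and every PL
action has a digitalization that leaves the free locus unchanged and whose
stabilizers act by coordinate reflections. For arbitrary continuous actions in
dimension $n\geq 5$, digitalizations always exist if and only if the group has
no element of order~$4$. The key example is an action of $\Z_4$ on the
$5$-sphere whose fixed points cannot be removed by any equivariant map of odd
degree.
\end{abstract}

\maketitle

\section{Introduction}

The stabilizers of a finite group acting on a complex manifold can be made
abelian by blowups, as was shown by Batyrev~\cite{Ba} and by Borisov and
Gunnells~\cite{BG}. Over the reals one can do better. Feichtner and
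Kozlov~\cite{FK} used De~Concini-Procesi models to turn any effective
differentiable action of a finite group into one with elementary abelian
$2$-groups as stabilizers, and they called the result a {\em digitalization\/}.
Real blowups had also been used by Wasserman~\cite{Ws} to simplify smooth
actions of compact Lie groups. More recently, functorial abelianizations were
constructed for tame stacks by Bergh and Rydh~\cite{BR} and for normally
complex orbifolds by Abouzaid and Bai~\cite{AB}. All of these constructions
depend on normal bundles of fixed point sets. For continuous actions, the
closest result we know of is Pardon's approximation by smooth actions in
dimension three~\cite{P}.

In this article we remove the differentiability hypothesis from the theorem of
Feichtner and Kozlov. Blowups are no longer defined, so we ask for a map with
the topological properties of a blowdown: it is proper and equivariant, has
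connected fibers, and is a homeomorphism between dense open sets. We proceed in
two steps. First, we digitalize all locally linear actions and all PL actions
without changing the free locus, and so that each stabilizer acts locally by
coordinate reflections. We also show that any action whose fixed point sets are
ANRs has a digitalization which is a smooth action on a smooth manifold
(Theorem~\ref{thm_tame}). Second, we show that every continuous action has a
modification whose stabilizers are $2$-groups. This is a digitalization if the
group has no element of order~$4$ (Theorem~\ref{thm_wild}).

Two examples on spheres show that these results are sharp. In particular, the
theorem of Feichtner and Kozlov is false for a continuous action of $\Z_4$
on~$S^5$, even if blowdowns are replaced by arbitrary equivariant maps of degree
one mod~$2$. We arrive at the following classification
(Theorem~\ref{thm_class}). {\em For $n\geq 5$, all effective actions of $G$ on
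connected $n$-manifolds have digitalizations if and only if $G$ has no element
of order~$4$. For $n\geq 4$, they all have smooth digitalizations if and only
if $G$ has odd order.\/} We leave open whether the first statement holds for
$n=4$. Unlike the models in~\cite{FK}, ours depend on choices.

Several of our tools are adapted from other settings. Passing to a flag
manifold to obtain elementary abelian stabilizers is a device of
Quillen~\cite{Ql}, and we glue manifolds with corners as in the theory of
reflection groups~\cite{D}. Proposition~\ref{prop_mono} is an equivariant
relative of Walsh's theorem on monotone maps~\cite{Wl}. Our examples use
Mazur's involution~\cite{Ma}, actions on Brieskorn spheres as studied by
Bredon~\cite{Br1}, and the classical infinite connected sum. Their analysis
begins with a localization argument in the spirit of Browder~\cite{Bw}.

The material is arranged as follows. Section~\ref{sec_review} fixes definitions
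and reviews what we need about topological manifolds. The constructions are in
Section~\ref{sec_digital}. In~\ref{ssec_modif} we turn suitable proper maps
into modifications, in~\ref{ssec_tame} we treat locally linear, PL and ANR
actions, and in~\ref{ssec_wild} arbitrary actions. Section~\ref{sec_expl}
contains the examples and the classification.


\section{A review of actions on topological manifolds}
\label{sec_review}

\subsection{$G$-manifolds and their modifications}

Throughout, $G$ is a finite group. Manifolds are topological, second countable
and without boundary; they need not be compact or connected. For a $G$-space
$X$ we write $X^H$ and $X^g$ for fixed point sets, and $X^\circ$ for the {\em
free locus\/}, the set of points with trivial stabilizer.

A {\em $G$-manifold\/} is a manifold $X$ with a continuous $G$-action such that
$X^\circ$ is dense. By Newman's theorem~\cite{N}, a periodic homeomorphism of a
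connected manifold that fixes a non-empty open set pointwise is the identity.
Thus every effective action on a connected manifold qualifies. Our
$G$-manifolds have dimension $n\geq 3$, since in lower dimensions all actions
are conjugate to smooth ones. Metrics on $G$-manifolds are chosen invariant and
such that closed bounded sets are compact. A map at bounded distance from a
proper map is then proper.

An action is {\em locally linear\/} if each point $x$ is the origin of a chart
on which $\stab x$ acts linearly. It is of {\em reflection type\/} if the chart
can be chosen so that $\stab x\cong\Z_2^k$ is the group of all sign changes of
the first $k$ coordinates. An action is {\em PL\/} if it is simplicial for some
triangulation; such actions need not be locally linear. Both locally linear and
PL actions are {\em ANR actions\/}, meaning that every $X^H$ is an absolute
neighborhood retract.

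A map is {\em bijective over\/} a set $A$ if its fibers over $A$ are single
points. If the map is proper, it is then a homeomorphism over~$A$. A map is
{\em monotone\/} if it is proper and surjective with connected fibers.
Preimages of connected sets under monotone maps are connected, so monotone maps
can be composed. A uniform limit $p$ of monotone maps $q_k$ between manifolds
is monotone as well. Indeed, the sets $q_k^{-1}(U)$, for small connected open
$U\ni x$ and large $k$, are arbitrarily small connected neighborhoods of
$p^{-1}(x)$.

\begin{df}
A {\em modification\/} of a $G$-manifold $X$ is a monotone equivariant map
$p:Y\to X$ from a $G$-manifold that is bijective over a dense open set with
dense preimage. It is a {\em digitalization\/} if all stabilizers on $Y$ are
elementary abelian $2$-groups. We call it smooth, locally linear, or of
reflection type if the action on $Y$ is so.
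\end{df}

Composites of modifications are modifications. The blowdown maps of~\cite{FK}
are digitalizations in this sense, and they are bijective over $X^\circ$.

\subsection{Paths in the free locus} \label{ssec_paths}

The following form of the principal orbit theorem is classical
(cf.~\cite{Bo}). We include a proof.

\begin{lm} \label{lm_conn}
If $U$ is a connected open subset of a $G$-manifold $X$, then
$(GU\cap X^\circ)/G$ is connected.
\end{lm}

\begin{pf}
Suppose that $GU\cap X^\circ$ is the disjoint union of non-empty invariant open
sets $A_1$, $A_2$. Their closures in $GU$ cover $GU$, hence they meet. Choose
$x\in \overline A_1\cap\overline A_2$ with $H=\stab x$ of least order, and note
that $H\neq 1$. Let $W\subseteq GU$ be a connected $H$-invariant open
neighborhood of $x$ in which all stabilizers lie in~$H$. By minimality, $H$
fixes $W\cap\overline A_1\cap\overline A_2$ pointwise. For $1\neq h\in H$, the
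map which is $h$ on $W\cap\overline A_1$ and the identity on
$W\cap\overline A_2$ contradicts Newman's theorem.
\end{pf}

Connected subsets of $GU$ have diameter at most $|G|\,{\rm diam}\,U$. We record
two consequences of the lemma, and a general position statement. An arc is
{\em flat\/} if it is a line segment in some chart $\R^n$.

\begin{itemize}
\item[(F1)] Every point has arbitrarily small open neighborhoods $W$ such that
$W\cap X^\circ$ has finitely many components.
\item[(F2)] If an invariant open set $O$ meets the connected open set $U$, then
every point of $U\cap X^\circ$ is joined to $O$ by a path in $GU\cap X^\circ$.
\item[(F3)] The members of a locally finite family of paths in $X^\circ$ can be
approximated, each as closely as we wish, by flat arcs all of whose translates
are pairwise disjoint.
\end{itemize}

For (F3), produce the arcs one after another in $X^\circ/G$, dragging the tip
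of a short segment along the path by homeomorphisms with small supports. What
has already been constructed can be avoided, because for $n\geq3$ finitely many
flat arcs do not separate any connected open set.

\subsection{Transversality} \label{ssec_transv}

Let $W$ be a submanifold of $N'$, closed as a subset and equipped with a normal
microbundle. A map $f:N\to N'$ of manifolds is {\em transverse\/} to $W$ if
$f^{-1}(W)$ is a submanifold with a normal microbundle whose fibers are
embedded by $f$ as open subsets of normal fibers of~$W$.

\begin{thm} \label{thm_transv}
{\rm (\cite[Essay III, \S1]{KS}, \cite{Qn})}
If $f$ is transverse to $W$ near a closed set $A\subseteq N$, then $f$ has
arbitrarily fine approximations that are transverse to $W$ and agree with $f$
near $A$, normal microbundle included.
\end{thm}

For free actions we apply this theorem on orbit spaces. We also need a standard
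consequence. Continuous real functions $\phi_1,\dots,\phi_m$ on a manifold can
be uniformly approximated by functions $\psi_1,\dots,\psi_m$ with {\em normal
crossings\/}: at each point, those $\psi_i$ that vanish there are part of a
coordinate system. To see this, make $(\phi_i)_{i\in I}$ transverse to
$0\in\R^I$ by descending induction on $|I|$. Near the zero sets for
$J\supsetneq I$, keep the functions and the product structures obtained before,
and perturb only where the $\phi_j$ with $j\notin I$ are non-zero.

Finally, we fix a closed smooth $n$-connected manifold $E$ with a free smooth
$G$-action, for instance a Stiefel manifold. Every $n$-dimensional $G$-manifold
$X$ admits an equivariant classifying map $\kappa:X^\circ\to E$.


\section{Digitalizing continuous actions}
\label{sec_digital}

In this section, $X$ and $Y$ are $G$-manifolds of dimension $n\geq3$. By a
closed set $C\subseteq X^\circ$ we mean one that is closed in~$X$.

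\subsection{From proper maps to modifications} \label{ssec_modif}

We say that $Y'$ arises from $Y$ by {\em free surgery\/} if it is obtained by
adding free orbits of $n$-spheres as new components, and then a locally finite
family of free orbits of tubes $S^{n-1}\times[0,1]$, each tube replacing two
small balls in the free locus. This changes nothing near non-free points, and
it can be done smoothly if the action on $Y$ is smooth.

\subsubsection{Connecting the fibers}

\begin{prop} \label{prop_mono}
Let $q:Y\to X$ be proper, equivariant, and bijective over a neighborhood of a
closed invariant set $C\subseteq X^\circ$. Then there is a monotone equivariant
map $Y'\to X$, bijective over a neighborhood of $C$, where $Y'$ arises from $Y$
by free surgery.
\end{prop}

\begin{pf}
Let $K\supseteq X\setminus X^\circ$ be a closed invariant set, disjoint from
$C$, such that $q$ is bijective over $X\setminus K$. Choose the metric with
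$d(C,K)>5$. Take a locally finite family of closed coordinate balls $B_m$ of
diameter less than $1$, and compact sets $A_m\subset\inn B_m$ whose interiors
cover~$X$.

A {\em sheet\/} over $B_m$ is a compact set $R_m\subseteq Y^\circ$ which $q$
maps monotonically onto~$B_m$. If $B_m$ misses $K$, then $q^{-1}(B_m)$ is a
sheet. Otherwise we add to $Y$ the spheres $G\times DB_m$, where $DB_m$ is the
double of $B_m$, map $(g,b)$ to $gb$, and let $R_m$ be one hemisphere.

An {\em $(m,\eps)$-path\/} is a path in $Y^\circ$ whose image under $q$ lies in
$\inn B_m$ and has diameter less than~$\eps$. Consider the property
\begin{itemize}
\item[$(P_\eps)$] each $A_m$ has a compact neighborhood $N_m\subset\inn B_m$
such that every point of $Y^\circ\cap q^{-1}(N_m)$ is joined to $R_m$ by an
$(m,\eps)$-path.
\end{itemize}
Given $\delta>0$, we describe two ways of achieving $(P_\delta)$. The first
adds tubes. The second assumes $(P_\eps)$, keeps the manifold, and moves $q$ by
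at most~$\eps$.

Choose compact neighborhoods $N_m\subset\inn B_m$ of the $A_m$, in the second
case those from $(P_\eps)$. By (F1) and compactness, there are finitely many
points of $Y^\circ\cap q^{-1}(N_m)$ such that any other is joined to one of
them by an $(m,\delta/3)$-path. We {\em mark\/} those that do not lie in $R_m$.
Note that $q$ is not bijective over the image of a marked point. For each
marked point $y$, with index $m$, we attach a free orbit of compact pieces to
$Y^\circ$. This will give a space $Y^+\supseteq Y$, an equivariant extension
$q^+:Y^+\to X$ of $q$, and a monotone equivariant map $\mu:Y'\to Y^+$ from a
manifold. All families involved are locally finite, since the pieces for $y$
lie over $GB_m$.

\smallskip
{\em Tubes.\/} The piece is an arc. Its ends are attached very close to $y$ and
to a point of $R_m$ over $q(y)$, with all attaching points in distinct orbits.
The map $q^+$ sends it to a line segment in~$B_m$. The manifold $Y'$ has a tube
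in place of small balls around the two ends. The map $\mu$ projects the tube to
the arc and stretches collars of its boundary spheres over the removed balls.

\smallskip
{\em Folds.\/} By $(P_\eps)$ there is an $(m,\eps)$-path $\gamma$ with
$\gamma(0)\in R_m$ and $\gamma(1)=y$. There is also a path $\beta$ in $Y^\circ$
with $\beta(0)=\gamma(0)$ and $\beta(1)\in R_m$ such that $q\beta$ is as close
to $q\gamma$ as we wish. To find it, cut $q\gamma$ into parts lying in small
open balls $U_i\subset B_m$, and lift the division points to~$R_m$. Consecutive
lifts lie in the connected set $R_m\cap q^{-1}(U_i)$, so they can be joined in
$Y^\circ\cap q^{-1}(U_i)$.

Put $\alpha(t)=\gamma(t)$ and $\alpha(-t)=\beta(t)$ for $0\leq t\leq1$. By
(F3), after small perturbations the paths $\alpha$ and their translates are
disjoint flat arcs. Take a chart $\R\times\R^{n-1}$ with $\alpha(s)=(s,0)$. For
small $\eta>0$ let $h(s)=\eta(1-|s|)$. The piece is the triangle
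\[
\Delta\,=\,\{(s,r)\,|\, -1\leq s\leq 1,\ 0\leq r\leq h(s)\}\,,
\]
attached to $\alpha$ along $r=0$. It is swept out by the arcs
$\sigma_t=\{r=\eta(t-|s|)\}$, $0\leq t\leq 1$. Let $q^+$ map $\sigma_t$,
affinely in $s$, onto the short segment from $q\alpha(-t)$ to $q\alpha(t)$
in~$B_m$. Put $Y'=Y$, and for $|s|\leq 1$ define
\[
\mu(s,v)\,=\,
\begin{cases}
(s,\,h(s)-|v|)\in\Delta & \text{if } |v|\leq h(s),\\
(s,\,2(|v|-h(s))\,v/|v|)\in Y & \text{if } h(s)<|v|\leq 2h(s).
\end{cases}
\]
Extend $\mu$ equivariantly, and by the identity elsewhere. Its fibers are
points and $(n-2)$-spheres, so it is monotone. If the approximations are close
and $\eta$ is small, then $q$ and $q^+\mu$ map the region $|v|\leq 2h(s)$ into
a common set of diameter less than $\eps$ that contains~$q(y)$.

\smallskip
In both cases, each point of a piece is joined to $Y^\circ$, and each marked
point to its sheet, by a path in the free locus of $Y^+$ whose image under
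$q^+$ can be made as small as we wish. We claim that $q'=q^+\mu$, with the
sheets $\mu^{-1}(R_m)$, then satisfies $(P_\delta)$. Fix in advance compact
neighborhoods $N'_m\subset\inn N_m$ of the $A_m$, and let $w\in Y'$ be a free
point with $q'(w)\in N'_m$. From $\mu(w)$, a short path leads to
$Y^\circ\cap q^{-1}(N_m)$; this imposes finitely many smallness conditions on
each piece. An $(m,\delta/3)$-path continues to $R_m$ or to a marked point with
index $m$, and from there another short path leads to~$R_m$. The preimage under
$\mu$ of the whole path is a compact connected set of free points which
contains $w$ and meets $\mu^{-1}(R_m)$. Its image lies in $\inn B_m$ and has
diameter less than~$\delta$. A small connected open neighborhood of this set
contains the required $(m,\delta)$-path.

\smallskip
Now use tubes once to obtain $q_0:Y'\to X$ with $(P_1)$, bijective over all
points at distance more than $2$ from~$K$. Then use folds to obtain maps
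$q_k:Y'\to X$ with $(P_{2^{-k}})$ and $d(q_k,q_{k+1})\leq 2^{-k}$. The change
from $q_k$ to $q_{k+1}$ takes place over the $2^{-k}$-neighborhood of the set
over which $q_k$ is not bijective. Hence nothing changes over points at
distance more than $4$ from $K$. The limit $p$ of the $q_k$ is therefore
bijective over a neighborhood of~$C$. It is also proper, surjective and
equivariant.

It remains to show that the fibers of $p$ are connected. Let $x\in\inn A_m$,
let $U\subseteq A_m$ be an open neighborhood of $x$, and let $U'$ be a
connected open neighborhood of $x$ with closure in~$U$. Take two free points of
$p^{-1}(U')$. For large $k$, both are joined to the $m$-th sheet of $q_k$
within $q_k^{-1}(U')$. The part of this sheet over $U'$ is connected, and
$q_k^{-1}(U')\subseteq p^{-1}(U)$ for large~$k$. So the two points lie in one
component of $p^{-1}(U)$. Since free points are dense, all of $p^{-1}(x)$ lies
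in that component. The sets $p^{-1}(U)$ form a neighborhood basis of the
compact set $p^{-1}(x)$, which is therefore connected.
\end{pf}

\subsubsection{Thinning the exceptional set}

Call a subset of $X$ {\em $\eps$-dense\/} if $X$ is covered by connected open
sets of diameter less than $\eps$ that meet it.

\begin{prop} \label{prop_thin}
Let $q:Y\to X$ be monotone, equivariant, and bijective over a $1$-dense
invariant open set $O\subseteq X^\circ$. For any closed invariant set
$C\subseteq O$ there is a modification $p:Y\to X$ that is bijective over $C$.
If $O$ is dense, $p$ can be chosen bijective over~$O$.
\end{prop}

\begin{pf}
Let $W_1,W_2,\dots$ be a basis of non-empty open sets of~$Y$. Starting from
$(q_0,O_0,D_0)=(q,O,C)$, we construct monotone equivariant maps $q_j$,
bijective over $2^{-j}$-dense invariant open sets $O_j$, and closed invariant
sets $D_j\subseteq O_j$. We will have $q_{j+1}=k\,q_j\,h$ for equivariant
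homeomorphisms $h$ of $Y$ and $k$ of~$X$.

Pick $y\in W_{j+1}\cap Y^\circ$. If $q_j(y)\in O_j$, let $h$ be the identity.
Otherwise let $U\ni q_j(y)$ be a connected open set of diameter less than
$2^{-j}$ that meets $O_j$. Since $q_j^{-1}(U)$ is connected, (F2) gives a path
in $Y^\circ\cap q_j^{-1}(GU)$ from $y$ to $q_j^{-1}(O_j)$. We can stop it inside
$q_j^{-1}(O_j)$ before it reaches $q_j^{-1}(D_j)$. Lifting an isotopy of
$Y^\circ/G$ supported near the image of this path, we obtain $h$ such that
$q_jh(y)\in O_j$, $h$ is the identity on $q_j^{-1}(D_j)$, and
$d(q_jh,q_j)\leq|G|\,2^{-j}$.

Next, take a locally finite cover of $X$ by connected open sets $U_i$ of
diameter less than $2^{-j-1}$. Choose free points $x_i\in U_i$, in $O_j$
whenever possible. Let $D'\subseteq O_j$ be the closed set consisting of $D_j$
and the orbits of $q_jh(y)$ and of those $x_i$ that lie in~$O_j$. As before,
each remaining $x_i$ is joined to $O_j$ by a path in $X^\circ\setminus D'$ of
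diameter less than $|G|\,2^{-j}$. Replace these paths by arcs as in (F3). Let
$k$ be supported in thin disjoint neighborhoods of the arcs and their
translates, and let it take the end of each arc in $O_j$ to the end in~$U_i$.
Then $k$ is the identity on $D'$ and moves points by at most $|G|\,2^{-j}$, and
$O_{j+1}=k(O_j)$ meets every~$U_i$. Let $D_{j+1}\subseteq O_{j+1}$ be a closed
invariant neighborhood of $D'$ that meets every~$U_i$.

The $q_j$ converge uniformly to a monotone equivariant map~$p$. For $l\geq j$
we have $q_l^{-1}(D_j)=q_j^{-1}(D_j)$, and $q_l=q_j$ on this set. Hence $p$
agrees with $q_j$ there and maps no other point to $\inn D_j$. So $p$ is
bijective over the dense open set $\bigcup D_j=\bigcup\inn D_j$, whose preimage
meets every~$W_j$. If $O$ is dense, then every $k$ is the identity, and we can
let the $D_j$ exhaust~$O$.
\end{pf}

Combining the two propositions, we obtain:

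\begin{crl} \label{crl_modif}
Let $q:Y\to X$ be proper, equivariant, and bijective over a neighborhood of a
closed invariant $1$-dense set $C\subseteq X^\circ$. Then there is a
modification $Y'\to X$, bijective over $C$, where $Y'$ arises from $Y$ by free
surgery.
\end{crl}

Any closed set $C\subseteq X^\circ$ becomes invariant and $1$-dense after
adding its translates and a locally finite family of free orbits.

\subsection{Locally linear, PL and ANR actions} \label{ssec_tame}

\subsubsection{Absorbing maps}

The following notion is our substitute for tubular neighborhoods. An
equivariant map $\rho:X\to X$ is {\em absorbing at\/} $x$ if it maps a
neighborhood of $x$ into $X^{\stab x}$, and {\em absorbing\/} if this holds at
all points. The set of points at which $\rho$ is absorbing is open and contains
$X^\circ$. A composite $\rho'\rho$ of equivariant maps is absorbing at $x$ if
$\rho$ is absorbing at $x$, or if $\rho'$ is absorbing at $\rho(x)$.

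\begin{lm} \label{lm_absorb}
{\rm (1)} A locally linear or PL action admits a monotone absorbing map that is
bijective over $X^\circ$.

{\rm (2)} For an ANR action and a closed invariant set $C\subseteq X^\circ$,
there is a proper absorbing map $\rho$ with $\rho^{-1}(x)=\{x\}$ for all $x$
near~$C$.
\end{lm}

\begin{pf}
(1) There is a filtration
$\emptyset=\Sigma_0\subseteq\dots\subseteq\Sigma_r=X\setminus X^\circ$ by closed
invariant sets with the following property. Each
$x\in\Sigma_j\setminus\Sigma_{j-1}$ has arbitrarily small $\stab x$-invariant
open neighborhoods $\R^k\times cL$, where $cL$ is the open cone over a compact
space, $\stab x$ acts through $L$ only, and $\Sigma_j$ meets the neighborhood
in $\R^k\times\{\text{apex}\}$. In the locally linear case, filter by
decreasing order of stabilizers. In the PL case, subdivide barycentrically and
filter by skeleta.

Given a compactly supported function $\eta\geq0$ on $\R^k$, we change the cone
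radius $t$ over $u\in\R^k$ to
\[
\min\,\{\,t,\ \max\{0,\,2t-2\eta(u)\}\,\}\,.
\]
Extended equivariantly, and by the identity elsewhere, this defines a monotone
self-map of $X$, which we call a {\em collapse\/}. It is bijective over
$X^\circ$, fixes $\Sigma_j$ pointwise, and is absorbing at $(u,\text{apex})$
whenever $\eta(u)>0$.

Suppose that $\rho$ is monotone, equivariant, bijective over $X^\circ$, and
absorbing on $\Sigma_{j-1}$; we start with the identity. The points of
$\Sigma_j$ at which $\rho$ is not absorbing form a closed set disjoint from
$\Sigma_{j-1}$. Choose collapses $c_1,c_2,\dots$ with locally finite supports,
such that each of these points is one at which some $c_i$ is absorbing, and
such that $c_i$ moves points by less than~$2^{-i}$. On a bounded set, only
finitely many factors of $c=\cdots c_2c_1$ have any effect. Thus $c$ is
monotone and bijective over $X^\circ$. Since all $c_i$ fix $\Sigma_j$
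pointwise, $\rho c$ is absorbing on~$\Sigma_j$. After $r$ steps we are done.

Note that the resulting map is at bounded distance from the identity. Given an
invariant open set $N\supseteq X\setminus X^\circ$, we can also arrange that it
preserves $N$ and is the identity outside~$N$.

(2) By Jaworowski's theorem~\cite{J}, a locally compact, separable, metric,
finite-dimensional $G$-space whose fixed point sets are ANRs is an equivariant
retract of an invariant open subset $\Omega$ of a linear representation. Let
$r:\Omega\to X$ be such a retraction, and choose the metric on $\Omega$ so that
$r$ does not increase distances. Let $C'\subseteq X^\circ$ be a closed
invariant neighborhood of~$C$. Apply (1) to $\Omega$ with
$N=r^{-1}(X\setminus C')$, obtaining $\rho_\Omega$, and put
$\rho=r\rho_\Omega|_X$. This map is absorbing and at bounded distance from the
identity. It fixes $C'$ pointwise and preserves $X\setminus C'$.
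\end{pf}

\subsubsection{Cutting and folding in a flag bundle}

The vector bundle over $E/G$ associated with the regular representation becomes
trivial on a finite cover. Its rational Pontryagin classes therefore vanish, so
it has finite order in $\widetilde{KO}(E/G)$, and a suitable multiple is
trivial. Composing a trivialization with $\kappa$, we obtain a faithful
orthogonal representation $V$, of dimension $m$ say, and equivariant maps
$s_1,\dots,s_m:X^\circ\to V$ whose values form an orthonormal basis at each
point.

Let $\Fl(V)$ be the closed manifold of {\em flags\/}, viewed as $m$-tuples
$(\ell_1,\dots,\ell_m)$ of mutually orthogonal lines, and put
\[
Z\,:=\,X\times\Fl(V)\,.
\]
The stabilizer of a flag embeds into $\Z_2^m$ through its action on the lines.
So $Z$ has the stabilizers we want, but its dimension is too large. We first
cut its free locus down to dimension~$n$.

\begin{lm} \label{lm_cut}
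For every closed invariant set $A\subseteq X^\circ$ there are a free
$n$-dimensional $G$-manifold $M$ and a proper equivariant map $M\to Z^\circ$
such that the projection $\pi:M\to X$ is bijective over a neighborhood of~$A$.
If $A$ is discrete, then $M$ and its action can be chosen smooth.
\end{lm}

\begin{pf}
Let $\xi$ be the vector bundle over the flag manifold with fiber
$\bigoplus_{i<j}\ell_j$. Its rank is $\binom m2=\dim\Fl(V)$. Over $\Fl(\R^m)$
it has a section whose $(i,j)$-component is the orthogonal projection of the
basis vector $e_i$ to~$\ell_j$. This section vanishes only at the coordinate
flag. The zero is non-degenerate, because the entries above the diagonal are
coordinates on $O(m)$ near the identity. Hence there is a homotopy $\sigma_t$
of maps from $\Fl(\R^m)$ to the total space of $\xi$ with the following
properties: $\sigma_0$ is the zero section, while $\sigma_1$ sends only the
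coordinate flag to the zero section and embeds a neighborhood of it as an open
subset of one fiber.

Let $\lambda:X\to[0,1]$ be invariant, supported in $X^\circ$, and equal to $1$
near~$A$. For $x\in X^\circ$, identify $V$ with $\R^m$ by the basis $s_i(x)$.
Then $(x,\ell)\mapsto(x,\sigma_{\lambda(x)}(\ell))$, extended by the zero
section, is an equivariant map from $Z^\circ$ to the total space of $\xi$ over
$Z^\circ$. It is transverse to the zero section near $A\times\Fl(V)$, and there
the preimage of the zero section is a graph over~$X$. Apply
Theorem~\ref{thm_transv} relative to $A\times\Fl(V)$, and let $M$ be the
preimage of the zero section.

Now let $A$ be discrete. By Thom's theorem~\cite{T}, there is a proper map
$M'\to M/G$ of degree one mod~$2$ from a smooth $n$-manifold. Compactness is
not needed for this. Embed $M/G$ as a closed subset of $\R^N$, $N>2n$, and take
a closed neighborhood $D$ with smooth boundary that retracts properly onto it.
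Since $N<2(N-n)$, the class in $H^{N-n}(D,\partial D;\Z_2)$ dual to $M/G$ is
induced from the Thom class of $MO(N-n)$. Let $M'$ be the transverse preimage
of the Grassmannian.

The points of $M/G$ over $A/G$ form a closed discrete set. After a
perturbation, the preimage in $M'$ of a small coordinate ball around each of
them consists of an odd number of balls, each mapped diffeomorphically. Delete
the interiors of all but one, and glue the resulting boundary spheres in pairs,
using their identifications with the sphere in $M/G$. Finally, pull back the
covering $M\to M/G$.
\end{pf}

The map $\pi$ need not be proper, since $M$ may approach non-free points
of~$Z$. We truncate $M$ there and fold up the boundary.

\begin{lm} \label{lm_fold}
Let $M$ be as in Lemma~{\rm\ref{lm_cut}}, and let $\rho:X\to X$ be proper and
absorbing. There are a $G$-manifold $Y$ of reflection type, smooth if $M$ is,
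and a proper equivariant map $q:Y\to X$ whose fibers over $X^\circ$ are those
of $\rho\pi$.
\end{lm}

\begin{pf}
If $g\neq1$ fixes a flag, its {\em level\/} at this flag is the largest $i$
such that $g$ acts by $-1$ on~$\ell_i$. Let $Z_{g,i}\subseteq Z$ be the closed
set of points fixed by $g$ with level~$i$. Choose open neighborhoods $O_{g,i}$
of the $Z_{g,i}$ such that
\begin{itemize}
\item[(a)] $hO_{g,i}=O_{hgh^{-1},i}$ for all $h\in G$;
\item[(b)] several $O_{g,i}$ have a common point only if the corresponding
$Z_{g,i}$ do;
\item[(c)] $\rho(x)\in X^g$ for all $(x,\ell)\in O_{g,i}$.
\end{itemize}
Condition (b) can be met for any finite family of closed sets in a metric
space, and (c) because $\rho$ is absorbing. Intersecting translates then
gives~(a).

We construct invariant functions $\phi_1,\dots,\phi_m:Z\to[-1,1]$ such that, at
each point of $Z_{g,i}$, some $\phi_j$ with $j\leq i$ is less than $-1/2$.
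Given $\phi_1,\dots,\phi_{i-1}$, let
\[
K_{g,i}\,=\,Z_{g,i}\,\cap\,\{\,\phi_j\geq-1/2\ \text{ for all } j<i\,\}\,.
\]
For fixed $i$ these closed sets are pairwise disjoint. Indeed, if $g\neq g'$
both fix a point with level $i$, then $gg'\neq1$ fixes it with smaller level.
Choose pairwise disjoint open neighborhoods $O'_{g,i}\subseteq O_{g,i}$ of the
$K_{g,i}$ that satisfy (a). Let $\phi_i$ be $-1$ on $\bigcup_g K_{g,i}$ and $1$
outside $\bigcup_g O'_{g,i}$.

Pull the $\phi_i$ back to $M$. By~\ref{ssec_transv}, there are invariant
functions $\psi_i$ on $M$ with normal crossings and $|\psi_i-\phi_i|<1/2$. If
$M$ is smooth, we use smooth transversality instead. Then
\[
Q\,:=\,\{\,y\in M\,|\,\psi_i(y)\geq0\ \text{ for all } i\,\}
\]
is a manifold with corners. It lies over the set where all $\phi_i\geq-1/2$,
which is closed in $Z$ and contained in $Z^\circ$. Hence $\pi:Q\to X$ is
proper.

If $\psi_i(y)=0$, then $\phi_i(y)<1$, so $y$ lies over $O'_{g,i}$ for a unique
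element $g=:t_i(y)$. The function $t_i$ is locally constant, and
$t_i(hy)=h\,t_i(y)\,h^{-1}$. For $y\in Q$ let $I(y)=\{i\,|\,\psi_i(y)=0\}$. By
(b), the elements $t_i(y)$, $i\in I(y)$, fix a common flag with distinct
levels. Thus they form a basis of an elementary abelian $2$-group $H_y$, and
$H_{hy}=H_y$ for $h\in H_y$. We define
\[
Y\,:=\,Q\,/\,(y\sim hy\ \text{ for } h\in H_y)\,.
\]

Let $y\in Q$ and $I=I(y)$. Choose a neighborhood
$W\cong[0,\infty)^I\times\R^{n-|I|}$ of $y$ in $Q$, with disjoint translates,
on whose facets the $t_i$ are constant. On $GW=G\times W$ the relation is
generated by $(g,w)\sim(gt_i,w)$ for $w$ in the $i$-th facet. The quotient is
$G\times_{H_y}\R^n$, where $t_i$ changes the sign of the coordinate indexed
by~$i$. These open sets are full preimages of open sets of $Q/G$, so $Y$ is
Hausdorff. Hence $Y$ is a $G$-manifold of reflection type. In the smooth case,
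replacing the coordinates $\psi_i$, $i\in I$, by $\pm\sqrt{\psi_i}$ gives an
invariant smooth atlas.

By (c), $H_y$ fixes $\rho\pi(y)$. So $\rho\pi$ descends to a proper equivariant
map $q:Y\to X$. Finally, let $y\in M$ with $\rho\pi(y)\in X^\circ$. By (c) it
lies over no $O_{g,i}$, so all $\psi_i(y)$ are positive. Thus $y$ belongs to
$Q$ and is not identified with any other point.
\end{pf}

\subsubsection{The digitalization}

\begin{thm} \label{thm_tame}
Let $X$ be a $G$-manifold.
\begin{itemize}
\item[(1)] If the action is locally linear or PL, then $X$ has a digitalization
of reflection type that is a homeomorphism over the whole free locus.
\item[(2)] If the action is an ANR action, then $X$ has a digitalization of
reflection type that is a homeomorphism over any prescribed closed set
$C\subseteq X^\circ$.
\item[(3)] If the action is an ANR action, then $X$ has a smooth digitalization
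of reflection type.
\end{itemize}
\end{thm}

\begin{pf}
(1) Take $\rho$ from Lemma~\ref{lm_absorb}(1). Since $\rho$ is absorbing, the
closure $A$ of $\rho^{-1}(X^\circ)$ lies in $X^\circ$. Lemmas~\ref{lm_cut}
and~\ref{lm_fold} give a proper equivariant map $Y\to X$, bijective over
$X^\circ$, with $Y$ of reflection type. Proposition~\ref{prop_mono} gives a
monotone equivariant map $q':Y'\to X$, bijective over $A$, with $Y'$ of
reflection type. Then $\rho q'$ is monotone and bijective over $X^\circ$, and
we conclude by Proposition~\ref{prop_thin} with $O=X^\circ$.

(2) We may assume that $C$ is invariant and $1$-dense. Take $\rho$ from
Lemma~\ref{lm_absorb}(2), and apply Lemmas~\ref{lm_cut} and~\ref{lm_fold} with
$A=C$. The resulting map is bijective over a neighborhood of $C$, so
Corollary~\ref{crl_modif} applies.

(3) Argue as in (2) with $C$ discrete. Then $M$, $Y$ and $Y'$ can be chosen
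smooth.
\end{pf}

Parts (1) and (3) cannot be achieved together in general, since the free locus
need not be smoothable.

\subsection{Arbitrary continuous actions} \label{ssec_wild}

For a general action we have no absorbing map. Near the non-free points we
instead replace $X$ by a covering of odd degree.

\begin{thm} \label{thm_wild}
Every $G$-manifold $X$ has a modification whose stabilizers are $2$-groups, and
which is a homeomorphism over any prescribed closed set $C\subseteq X^\circ$.
If no element of order $4$ has a fixed point in $X$, this modification is a
digitalization.
\end{thm}

\begin{pf}
We may assume that $C$ is invariant and $1$-dense. Let $P$ be a Sylow
$2$-subgroup of $G$, and put $B=E/G$. The covering $E/P\to B$ defines a class
$\tau$ in the unoriented cobordism ring $\mathfrak N^0(B)$, which is
commutative of characteristic~$2$. The degree of the covering is odd, so
$\tau-1$ vanishes on a point and is therefore nilpotent. Hence $\tau^r=1$ when
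$r$ is a large power of~$2$. Products are represented by fiber products. So,
for the $G$-set $S=(G/P)^r$, the covering $E\times_GS\to B$ is smoothly bordant
over $B$ to the identity.

Attach infinite collars to such a bordism and embed it as a submanifold
$W\subseteq B\times\R\times\R^k$ of codimension $k$, closed as a subset and
bounded in the last factor. We arrange that $W$ projects to $B\times\R$ as the
covering $E\times_GS$ over $t\leq-1$, and bijectively over $t\geq1$. For
$|t|\geq1$ we take the normal fibers of $W$ parallel to~$\R^k$.

Let $\lambda:X\to\R$ be invariant, with value $-3$ on $X\setminus X^\circ$ and
$3$ on~$C$. The map
\[
(X^\circ/G)\times\R^k\longrightarrow B\times\R\times\R^k\,,\qquad
(x,v)\longmapsto(\kappa(x),\lambda(x),v)\,,
\]
is transverse to $W$ where $|\lambda|>1$, and it misses $W$ where $|v|$ is
large. Make it transverse without changing it where $|\lambda|\geq2$ or $|v|$
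is large. The preimage of $W$ lifts to a free $n$-dimensional $G$-manifold,
proper over $X^\circ$. This manifold is bijective over $\{\lambda>2\}$, and
over $X^\circ\cap\{\lambda<-2\}$ it is the product with $S$, with the diagonal
action. Gluing in $\{\lambda<-2\}\times S$, we obtain a $G$-manifold that is
proper over $X$ and whose stabilizers lie in conjugates of~$P$. Now apply
Corollary~\ref{crl_modif}.

The last assertion holds because a $2$-group without elements of order $4$ is
elementary abelian.
\end{pf}

We recall some Smith theory (cf.~\cite{Bo}, \cite[Ch.~V]{Br2}). The fixed point
set of a $2$-group acting on a manifold is locally connected, and its
components are $\Z_2$-cohomology manifolds. For a non-trivial subgroup acting
on an $n$-dimensional $G$-manifold, they have dimension less than~$n$. If
$\Phi$ is a connected open subset of a $k$-dimensional component, then
$H^k_c(\Phi;\Z_2)=\Z_2$, while this group vanishes for proper closed subsets
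of~$\Phi$. Components of dimension at most $2$ are manifolds.

\begin{crl} \label{crl_smooth}
If $|G|$ is odd or $n=3$, then every $n$-dimensional $G$-manifold has a smooth
digitalization of reflection type.
\end{crl}

\begin{pf}
On the modification given by Theorem~\ref{thm_wild}, the fixed point sets of
non-trivial subgroups are empty if $|G|$ is odd, and their components are
manifolds if $n=3$. Apply Theorem~\ref{thm_tame}(3) to this modification.
\end{pf}


\section{Wild actions on spheres}
\label{sec_expl}

We now show that the restrictions on $G$ in Theorem~\ref{thm_wild} and
Corollary~\ref{crl_smooth} are necessary. Cohomology is \v{C}ech cohomology,
with $\Z_2$-coefficients unless stated otherwise.

\subsection{Two infinite connected sums} \label{ssec_sums}

We start from two smooth actions of a cyclic group $\Gamma$ on a manifold
homeomorphic to~$S^d$. In both, $\Gamma$ and its involution $z$ have the same
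fixed point set $L$, a closed connected $3$-manifold with $\pi_1L\neq1$.

\begin{explrm} \label{ex_mazur}
Mazur~\cite{Ma} constructed a compact contractible smooth $4$-manifold whose
boundary $L$ is not simply connected and whose double is~$S^4$. Let
$\Gamma=\Z_2$ exchange the two halves. Here $d=4$.
\end{explrm}

\begin{explrm} \label{ex_briesk}
Let $\Gamma=\Z_4$ act on the Brieskorn manifold
\[
\{\,w\in\C^4\,|\ w_0^2+w_1^2+w_2^3+w_3^4=0,\ |w|=1\,\}
\]
by multiplying $w_3$ with powers of~$i$. The characteristic polynomial of the
monodromy takes at $1$ the value
\[
\prod_{\zeta\in\{i,-1,-i\}}(1+\zeta+\zeta^2)\,=\,i\cdot1\cdot(-i)\,=\,1\,,
\]
so the manifold is homeomorphic to $S^5$~\cite[\S\S 8, 9]{Mi}. The fixed point
set $L=\{w_3=0\}$ is the link of the $A_2$-singularity, a lens space with
$\pi_1L=\Z_3$. Here $d=5$.
\end{explrm}

In either case, let $V$ be the tangent representation at a fixed point. By the
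Schoenflies theorem, the complement of a small open linear ball around that
point is a topological ball $D$. Its boundary is the unit sphere of $V$, as a
$\Gamma$-space. In the unit ball of $V$, choose disjoint round balls
$D_1,D_2,\dots$ that are centered on $V^\Gamma$ and converge to the origin.
Extend the equivariant identification $\partial D_i\cong\partial D$ to a
homeomorphism $D_i\cong D$, and replace the linear action on $D_i$ by the
action on~$D$. Since the diameters of the $D_i$ tend to zero, this defines a
continuous action on the sphere $V\cup\{\infty\}$. We denote this
$\Gamma$-manifold by~$S_\infty$.

Let $S_k$ be the result of changing the action on $D_1,\dots,D_k$ only. Its
fixed point set $F_k=S_k^\Gamma=S_k^z$ is a connected sum of $k$ copies of~$L$.
Collapsing the complement of an invariant boundary collar maps $D$
equivariantly onto the linear ball. Doing this for all $i>k$ gives an
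equivariant map $S_\infty\to S_k$ of degree one.

\subsection{The obstruction to digitalization} \label{ssec_obstr}

We will see that removing the fixed points of $\Z_4$ forces $z$ to fix a set of
codimension one which maps onto $F_k$. Smith theory only controls the
$\Z_2$-cohomology of the fixed point set of an involution. In codimension one
there is control at odd primes as well.

Recall that a space is {\em cohomologically locally connected\/} over a field
if every neighborhood of a point contains a smaller one to which all reduced
cohomology classes restrict trivially. A compact space with this property has
finite-dimensional cohomology in each degree~\cite[II.17]{Br2}.

\begin{lm} \label{lm_mirror}
Let $z$ be an involution of an $n$-manifold $Y$ with $Y^z$ nowhere dense. Every
$(n-1)$-dimensional component of $Y^z$ is cohomologically locally connected
over~$\Z_3$.
\end{lm}

\begin{pf}
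Let $y$ lie in such a component, let $U\cong\R^n$ be a chart around $y$, and
let $\Phi$ be the component of $U\cap Y^z$ containing~$y$. By Alexander
duality, $\Phi$ separates $U$, whereas no proper closed subset of $\Phi$ does.
Thus, if $O$ is a small connected invariant open neighborhood of $y$, then
$O\setminus Y^z$ is disconnected. By Lemma~\ref{lm_conn} it has two components,
and $z$ exchanges them. So $O=A\cup zA$, where $A$ is closed in $O$ and
$A\cap zA=O^z$. Applying $z$ on $zA$ defines a retraction $O\to A$.

Choose arbitrarily small invariant open neighborhoods
$O_2\subseteq O_1\subseteq O_0$ of $y$ in $O$ such that both inclusions are
null-homotopic. By means of the retraction, $A\cap O_2\to A\cap O_1$ is
null-homotopic too, and likewise for~$zA$. Consider the Mayer-Vietoris
sequences of the closed covers of the $O_i$ by $A$ and $zA$. The coboundary of
a class in $\widetilde H^*(O_0^z;\Z_3)$ vanishes on~$O_1$. Hence the
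restriction of this class to $O_1^z$ comes from $A\cap O_1$ and $zA\cap O_1$,
and it vanishes on~$O_2^z$.
\end{pf}

\begin{lm} \label{lm_kurosh}
Let $\Pi$ be a non-trivial group and $k\geq2$. A subgroup of finite index in
the free product of $k$ copies of $\Pi$ is a free product of at least $k/2$
non-trivial groups, each infinite cyclic or isomorphic to a subgroup of~$\Pi$.
\end{lm}

\begin{pf}
View the free product as a graph of groups: a star with $k$ leaves labelled
$\Pi$, and trivial groups at the center and on the edges. A subgroup of index
$e$ corresponds to a covering with $ek$ edges and $e$ central vertices. Let
$u_0$ and $u_1$ count its other vertices with trivial and non-trivial group,
respectively. The former have valence $|\Pi|\geq2$, so $u_0\leq ek/2$. The
number of free factors is
\[
u_1+(ek-e-u_0-u_1+1)\,\geq\,e\,(k/2-1)+1\,\geq\,k/2\,.
\]
\end{pf}

\begin{prop} \label{prop_obstr}
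Let $T$ be a torus of dimension $n-d\geq0$ with trivial action. Let $Y$ be a
closed $n$-dimensional $\Gamma$-manifold with an equivariant map
$Y\to S_\infty\times T$ of degree one mod~$2$.
\begin{itemize}
\item[(1)] In the case of Example~{\rm\ref{ex_mazur}}, the action on $Y$ is not
locally linear.
\item[(2)] In the case of Example~{\rm\ref{ex_briesk}}, the group $\Z_4$ has a
fixed point in~$Y$.
\end{itemize}
\end{prop}

\begin{pf}
Assume the contrary. Fix $k\geq2$, put $X=S_k\times T$ and $F=F_k\times T$, and
let $f:Y\to X$ be the composite map. It induces $\bar f:Y^z/\Gamma\to F$. Let
$\omega$ be the top cohomology class of~$F$.

Choose $j$ with $2j>n$, and let $\Gamma$ act on $S^{2j+1}\subset\C^{j+1}$ by
roots of unity, with quotient $\Lambda$. Let $a\in H^1(\Lambda)$ correspond to
the epimorphism $\Gamma\to\Z_2$, and let $v\in H^2(\Lambda)$ be the mod~$2$
Euler class of the bundle $S^{2j+1}\times_\Gamma\C$. Then $av^j$ is the top
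class of~$\Lambda$. For a $\Gamma$-space $W$ we write
$W_\Gamma=W\times_\Gamma S^{2j+1}$, and we keep the names $a$, $v$, $f$ for the
induced classes and maps.

Pick $x\in F$, and let $\theta\in H^n(X_\Gamma)$ be Poincar\'e dual to
$\{x\}\times\Lambda$. Then $\theta av^j$ is the top class of $X_\Gamma$. Since
$Y_\Gamma\to X_\Gamma$ has degree one mod~$2$, we have
$f^*\theta\cdot av^j\neq0$. The class $v^j$ vanishes on
$(Y\setminus Y^z)_\Gamma$, because there $v$ is pulled back from the
$n$-manifold $(Y\setminus Y^z)/\Gamma$. If $f^*\theta\cdot a$ vanished on
$(Y^z)_\Gamma$, it would vanish on an open neighborhood of this set, and its
product with $v^j$ would be zero. So it does not vanish there. Moreover, the
restriction of $\theta$ to $F_\Gamma=F\times\Lambda$ is zero outside
$\{x\}\times\Lambda$, hence it is a multiple of~$\omega$. We conclude that
\begin{equation} \label{eq_local}
\bar f^*\omega\cdot a\,\neq\,0\qquad\text{in } H^*((Y^z)_\Gamma)\,.
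\end{equation}

The space $Y^z/\Gamma$ is compact, metrizable and locally connected. So it has
finitely many components, and they are locally path connected. In case (1),
(\ref{eq_local}) gives a component $\Phi$ with $\bar f^*\omega|_\Phi\neq0$. It
is a closed manifold, so $\pi_1\Phi$ is finitely generated.

In case (2), $Y^z\to Y^z/\Gamma$ is a double covering, and $a$ is pulled back
from its class $\bar a\in H^1(Y^z/\Gamma)$. By~(\ref{eq_local}),
$\bar f^*\omega\cdot\bar a$ is non-zero on some component~$\Phi$. This class
has degree $(n-2)+1$, so $\Phi$ is covered by an $(n-1)$-dimensional component
of~$Y^z$. By Lemma~\ref{lm_mirror}, $H^1(\Phi;\Z_3)$ is finite-dimensional.

There are only finitely many candidates for~$\Phi$. Hence the number of
generators of $\pi_1\Phi$ in case (1), and $\dim H^1(\Phi;\Z_3)$ in case (2),
are bounded independently of~$k$.

On the other hand, $\bar f|_\Phi$ lifts to the connected covering
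$\widetilde F\to F$ with fundamental group $\bar f_*\pi_1\Phi$. This covering
is finite, since otherwise $\omega$ would pull back to zero. Therefore
$\pi_1\Phi$ maps onto $\pi_1\widetilde F$, which maps onto a subgroup of finite
index in $\pi_1F_k$, the free product of $k$ copies of~$\pi_1L$. In case (1),
Lemma~\ref{lm_kurosh} and Grushko's theorem show that $\pi_1\Phi$ needs at
least $k/2$ generators. In case (2), Lemma~\ref{lm_kurosh} gives
$\dim H^1(\widetilde F;\Z_3)\geq k/2$. This group injects into
$H^1(\Phi;\Z_3)$, since its further map to ${\rm Hom}(\pi_1\Phi,\Z_3)$ is
injective. For large $k$ we have a contradiction in both cases.
\end{pf}

In particular, the action of $\Z_4$ on the $5$-sphere $S_\infty$ has no
digitalization. We can now assemble our results.

\begin{thm} \label{thm_class}
Let $G$ be a finite group.
\begin{itemize}
\item[(1)] Let $n\geq5$. Every $n$-dimensional $G$-manifold has a
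digitalization if and only if $G$ has no element of order~$4$.
\item[(2)] Let $n\geq3$. Every $n$-dimensional $G$-manifold has a smooth
digitalization if and only if $|G|$ is odd or $n=3$. The same holds for locally
linear digitalizations.
\end{itemize}
In the negative cases there are closed connected counterexamples.
\end{thm}

\begin{pf}
Sufficiency follows from Theorem~\ref{thm_wild} and Corollary~\ref{crl_smooth}.
For necessity, let $\Gamma\leq G$ be cyclic of order $4$ in (1) and of order
$2$ in (2), and let $S_\infty=V\cup\{\infty\}$ be the corresponding
$\Gamma$-manifold from~\ref{ssec_sums}. Join the components of
$G\times_\Gamma S_\infty$ by finitely many free orbits of tubes, attached
outside the translates of the ball of radius $2$ in~$V$. This gives a closed
connected $G$-manifold~$X$. Collapsing the complement of that open ball to
$\infty$, and stretching its outer shell radially, defines a
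$\Gamma$-equivariant map $X\to S_\infty$ of degree one mod~$2$.

Any modification $Y\to X\times T$ has degree one mod~$2$, so
Proposition~\ref{prop_obstr} applies to~$Y$. In (1), some stabilizer on $Y$
contains~$\Z_4$. In (2), the action on $Y$ is not locally linear.
\end{pf}

\begin{remrm}
Two questions remain. We do not know whether every action on a $4$-manifold has
a digitalization. By Theorem~\ref{thm_wild} and the proof of
Corollary~\ref{crl_smooth}, a counterexample would need both an element of
order $4$ with a fixed point and an involution with a $3$-dimensional fixed
point set. Nor do we know whether the prescribed closed set in
Theorems~\ref{thm_tame}(2) and~\ref{thm_wild} can be replaced by the whole free
locus.
\end{remrm}


\end{document}
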